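\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}
\renewcommand{\thefact}{\Alph{fact}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\vol}{vol}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}

\title[Uniqueness of asymptotically conical shrinkers]
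{A short proof of the uniqueness of asymptotically conical
K\"ahler--Ricci shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Esparza's theorem that a complex manifold carries,
up to biholomorphism, at most one shrinking gradient K\"ahler--Ricci soliton
whose Ricci curvature tends to zero at infinity. A single weighted Bergman
kernel controls both the metric and the soliton vector field. The proof uses
no Monge--Amp\`ere theory, no asymptotic cone and no structure theory of
automorphism groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n$. A \textbf{shrinker}
on $M$ is a pair $(\omega,X)$, where $\omega$ is a complete K\"ahler metric
and $X=\operatorname{grad}f$ is a complete real holomorphic vector field, such
that
\begin{equation}\label{eq:KRS}
  \Ric(\omega)+\ddb f=\omega .
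\end{equation}
We give a new proof of the following result.

\begin{thm}[{Esparza \cite[Thm.~1.1]{Esp}}]\label{thm:main}
Let $(\omega_0,X_0)$ and $(\omega_1,X_1)$ be shrinkers on $M$ with
$|\Ric(\omega_i)|_{\omega_i}\to0$ at infinity. Then $\psi^*\omega_1=\omega_0$
and $\psi_*X_0=X_1$ for some biholomorphism $\psi$ of $M$.
\end{thm}

We allow $M$ to be compact. The curvature hypothesis is then empty, and the
statement is that of Bando--Mabuchi \cite{BM} and Tian--Zhu \cite{TZ00,TZ02}.

\subsection{Motivation}
Shrinkers model singularities of the K\"ahler--Ricci flow, and
Theorem~\ref{thm:main} says that the asymptotically conical ones are
determined by the complex structure. Its known proofs first build a weighted
pluripotential theory on a noncompact manifold. Our aim is to show that linear
analysis is enough.

\subsection{Related work}
For $X_0=X_1$, the proof in \cite{Esp} follows Berndtsson \cite{Ber}. It
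constructs a weak Monge--Amp\`ere geodesic, defines a weighted energy for
singular metrics, shows by regularization that this energy is affine along the
geodesic, and integrates a vector field with measurable time dependence. To
reduce to $X_0=X_1$, it conjugates maximal tori on infinitesimal neighborhoods
of the exceptional set. It then applies the volume minimization theorem of
Conlon--Deruelle--Sun \cite{CDS}, which rests on a Matsushima theorem and on
the Duistermaat--Heckman formula.

Conlon--Deruelle \cite{CDa} and Li--Zhang \cite{LZ} removed the curvature
hypothesis on resolutions of K\"ahler cones, by reduction to
Theorem~\ref{thm:main}. Esparza--Zhang \cite{EZ} removed it in general, by
extending the pluripotential theory of \cite{Esp} to polarized Fano
fibrations. The general uniqueness of the vector field was obtained
independently in \cite{CDb}, from a Matsushima theorem, volume minimization
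and the conjugacy theorem of \cite{Esp}. We use none of these results, and we
do not reprove the versions without a curvature hypothesis.

\subsection{Methods and Outline}
Let $\mu_i$ be the probability measure proportional to $e^{-f_i}\omega_i^n$.
In Section~\ref{sec:weights} we show that the Bergman density of $K_M^{-k}$,
weighted by the action of the soliton vector field, is asymptotically
constant.

Sections~\ref{sec:subgeo} and~\ref{sec:fixed} treat the case $X_0=X_1$. We
diagonalize the two $L^2$ inner products simultaneously, which gives explicit
smooth subgeodesics. Jensen's inequality takes the place of the energy
functional. We examine the limit of these subgeodesics only at $t=0$, where
the metric is smooth. Its initial velocity $u$ turns out to be the potential
of a holomorphic vector field, and $u\le\log(\mu_0/\mu_1)$. By Brouwer's
theorem we may assume beforehand that all such potentials have $\mu_1$-mean
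zero. Then $\int\log(\mu_0/\mu_1)\,d\mu_1\ge0$, which forces $\mu_0=\mu_1$.

In Section~\ref{sec:vf} we expand $X_1$ in eigenvectors of $X_0$. The Bochner
formula removes the negative weights, and the weighted Bergman kernel shows
that the part of weight zero is $X_0$. The two flows are then conjugated by an
explicit limit.

Several ingredients are borrowed. The use of Berndtsson's inequality comes
from \cite{Ber,Esp}. Bergman geodesics and their energy go back to
\cite{Don,PS}, and the exponentially weighted versions to Berman--Witt
Nystr\"om \cite{BWN}. Long Li \cite{Li} used Futaki's eigenvalue estimate
\cite{Fut} to treat the equality case along $\eps$-geodesics. Our
normalization by automorphisms is the center of mass argument of
\cite{Her,BLY}, and resembles the one in \cite{BM}. On compact solitons the
absence of negative weights is due to Tian--Zhu \cite{TZ00}.
Proposition~\ref{prop:zero} is a form of volume minimization
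\cite{TZ02,CDS}, expressed through characters as in \cite{MSY,BWN}. The limit
in Section~\ref{sub:conj} is the classical linearization device \cite{Nel},
which \cite{Esp} uses near the exceptional set.

Besides textbook material we quote four general results, stated as
Facts~\ref{f:CZ}--\ref{f:Tian}.

\section{Weights and Bergman kernels on a shrinker}\label{sec:weights}

In Sections~\ref{sec:weights}--\ref{sec:fixed} we only assume that the
shrinkers have \emph{bounded} Ricci curvature.

\subsection{Setup and Definitions}

\begin{notation}
If $\omega=ig_{a\bar b}\,dz^a\wedge d\bar z^b$, we put
$\Delta=g^{a\bar b}\partial_a\partial_{\bar b}$,
$\nabla^{1,0}v=g^{a\bar b}v_{\bar b}\,\partial_a$ and
$|V|^2=g_{a\bar b}V^a\overline{V^b}$. We write $\xi=X^{1,0}=\nabla^{1,0}f$,
and $\gamma_t$ for the flow of $\Re\xi=\frac12X$. The constant $C$ may change
from line to line.
\end{notation}

\begin{fact}[{Cao--Zhou \cite[Thms.~1.1, 1.2]{CZ}}]\label{f:CZ}
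On a shrinker, $C^{-1}d^2-C\le f\le Cd^2+C$, where $d$ is the distance to a
fixed point. The volume of $\{d\le R\}$ grows at most polynomially in $R$.
\end{fact}

Thus $f$ is proper and $\int e^{-\eps f}\omega^n<\infty$ for all $\eps>0$. The
holomorphic Killing field $JX$ preserves $f$, so the closure of its flow is a
compact torus $T$. Let $\mu$ be the probability measure proportional to
$e^{-f}\omega^n$. Then \eqref{eq:KRS} reads $\omega=-\ddb\log\mu$.

For a complex vector field $V$, define the function $\theta_V$ by
$\cL_V\mu=-\theta_V\mu$. Taking adjoints in $L^2(\mu)$, set
\[
  \Box v=\db^*\db v=\theta_{\nabla^{1,0}v}=-\Delta v+\bar\xi v .
\]
If $V$ is a holomorphic $(1,0)$-field and $\mu$ has density $e^{-\Phi}$ in a
chart, then $\theta_V=V^a\Phi_a-\partial_aV^a$ and
$\Phi_{a\bar b}=g_{a\bar b}$. Hence
\begin{equation}\label{eq:theta}
  V=\nabla^{1,0}\theta_V,\qquad \Box\theta_V=\theta_V .
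\end{equation}
In particular the real function $\theta_\xi=\frac12Xf-\Delta f$ differs from
$f$ by a constant, and we normalize $f=\theta_\xi$. Since $\Delta f$ is
bounded by \eqref{eq:KRS}, adding a large constant to $f$ gives a function
$F\ge1$ with $F-C_1\le\frac12XF\le F$ for some $C_1>0$. Integrating, we get
\begin{equation}\label{eq:flow}
  e^{-t}F\le F\circ\gamma_{-t}\le e^{-t}F+C_1\qquad(t\ge0).
\end{equation}
Let $D$ be the compact set $\{F\le C_1+1\}$. By \eqref{eq:flow},
\begin{equation}\label{eq:polar}
  \text{every $x\in M$ equals $\gamma_t(y)$ with $y\in D$ and $e^t=F(x)$.}
\end{equation}
We say that a function has \textbf{polynomial growth} if it is bounded in
absolute value by $CF^C$.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}[(i)]
\item A $T$-invariant holomorphic function is constant.
\item A real vector field commuting with $X$ is complete.
\item If a diffeomorphism $G$ preserves $X$, then
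  $F\circ G\le(\max_DF\circ G)\,F$.
\end{enumerate}
\end{lem}
\begin{proof}
We use \eqref{eq:polar}. In (i) the function is $X$-invariant, so its modulus
attains its maximum on $D$. In (ii) the flow exists for a uniform time on $D$,
hence on $M$. For (iii), $F(Gx)=F(\gamma_tGy)\le e^tF(Gy)$ by \eqref{eq:flow}.
\end{proof}

\subsection{Weight spaces}
Let $E$ be $T^{1,0}M$ or $K_M^{-k}$. A section $s\in H^0(M,E)$ is a
\textbf{weight vector} of \textbf{weight} $\alpha\in\mathbb R$ if
$\cL_\xi s=\alpha s$. Since $\cL_{\bar\xi}s=0$, this is equivalent to
$\cL_{JX}s=i\alpha s$, and it implies $\gamma_t^*s=e^{\alpha t/2}s$. The
weight spaces are therefore the isotypic components of the $T$-action.
Averaging over $T$ against characters gives continuous projections
$\pi_\alpha$ onto them. By the Peter--Weyl theorem, weight vectors span a
dense subspace of every closed invariant subspace of $H^0(M,E)$. Distinct
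weight spaces are orthogonal for every invariant inner product.

\begin{lem}\label{lem:weights}\leavevmode
\begin{enumerate}[(i)]
\item For each $c$, the weight vectors of weight at most $c$ span a
  finite-dimensional space.
\item If $s$ is a weight vector, then $|s|_\omega$ has polynomial growth.
\item If $V$ is a vector field of weight $\alpha$, then $\theta_V$ has
  polynomial growth and $(\xi-\bar\xi)\theta_V=\alpha\theta_V$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $U=\{F<C_1+2\}$ and $U'=\{F<C_1+3\}$. By \eqref{eq:flow},
$U'\subseteq\gamma_t(U)$ for some $t>0$. For $s$ in the span, orthogonality
gives
\[
  \|s\|_{L^2(U')}\le C\|\gamma_t^*s\|_{L^2(U)}\le Ce^{ct/2}\|s\|_{L^2(U)} .
\]
Restriction of holomorphic $L^2$ sections from $U'$ to $U$ is a compact
operator by Montel's theorem, so the span is finite-dimensional.

(ii) The tensor $\cL_X\omega=2(\omega-\Ric)$ is bounded, so
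$|s|_\omega(\gamma_ty)\le e^{Ct}|s|_\omega(y)$ for $t\ge0$. Now use
\eqref{eq:polar}.

(iii) The identity $\theta_{[Z,V]}=Z\theta_V-V\theta_Z$ for $Z=\xi$ and
$Z=\bar\xi$ gives $\xi\theta_V=\alpha\theta_V+Vf$ and $\bar\xi\theta_V=Vf$.
Their difference is the stated formula. Their mean is
$\frac12X\theta_V=\frac\alpha2\theta_V+Vf$, where $|Vf|\le|V|\sqrt F$.
Integrating this linear equation along the orbit in \eqref{eq:polar} gives
polynomial growth.
\end{proof}

\subsection{Two $L^2$-estimates}

\begin{fact}[{H\"ormander--Demailly \cite[Thm.~VIII.6.1]{Dem}}]\label{f:Hor}
Let $M$ carry a complete K\"ahler metric $\omega$, and let $\nu$ be a smooth
volume form with $\Theta=-\ddb\log\nu\ge0$. Let
$v\in W^{1,2}_{\mathrm{loc}}$ be real with
$i\partial v\wedge\db v\le Q\,\Theta$, where $0\le Q\in L^1(\nu)$. Then there
is a function $v'$ with $\db v'=\db v$ and $\int|v'|^2d\nu\le\int Q\,d\nu$.
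\end{fact}

This is the case of $K_M^{-1}$-valued $(n,1)$-forms, with the K\"ahler metric
$\omega+\Theta$.

\begin{lem}\label{lem:var}
If $\nu$ and $v$ in Fact~\ref{f:Hor} are $T$-invariant, then
$\inf_{c\in\mathbb R}\int(v-c)^2d\nu\le\int Q\,d\nu$.
\end{lem}
\begin{proof}
Averaging $v'$ over $T$ does not increase its norm. Afterwards $v-v'$ is
constant by Lemma~\ref{lem:basic}(i).
\end{proof}

The next lemma is Futaki's estimate \cite{Fut}. From now on $\|\cdot\|$ is
the $L^2(\mu)$ norm.

\begin{lem}\label{lem:Bochner}
Let $v\in L^2(\mu)$ be smooth with $\Box v=\lambda v$, $\lambda\in\mathbb R$,
and $\db v\not\equiv0$. Then $\lambda\ge1$. If $\lambda=1$, then
$\nabla^{1,0}v$ is holomorphic.
\end{lem}
\begin{proof}
By completeness there are compactly supported cutoffs $\zeta_R\nearrow1$ with
$|d\zeta_R|\le1/R$. Pairing the equation with $\zeta_R^2v$ gives
$\|\zeta_R\db v\|^2=\lambda\|\zeta_Rv\|^2+O(R^{-1}\|v\|\,\|\zeta_R\db v\|)$.
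Hence $\|\db v\|^2=\lambda\|v\|^2$. By \eqref{eq:KRS}, the Bochner--Kodaira
identity for compactly supported $(0,1)$-forms is
\[
  \|\db\beta\|^2+\|\db^*\beta\|^2=\|\nabla^{0,1}\beta\|^2+\|\beta\|^2 .
\]
Taking $\beta=\zeta_R\db v$ and $R\to\infty$ yields
$\|\nabla^{0,1}\db v\|^2=(\lambda-1)\|\db v\|^2$.
\end{proof}

\subsection{The weighted Bergman kernel}
The volume form $\mu$ induces a hermitian metric on $K_M^{-k}$ with curvature
$k\omega$, namely $|s|_\mu^2=\mathrm{const}\cdot e^{-kf}|s|_\omega^2$. For
holomorphic $V$ and $s$, the product rule gives
\begin{equation}\label{eq:Leibniz}
  V|s|_\mu^2=\langle\cL_Vs,s\rangle_\mu-k\theta_V|s|_\mu^2 .
\end{equation}
If $V$ and $s$ are weight vectors, Lemma~\ref{lem:weights} allows us to
integrate by parts. We obtain
\begin{equation}\label{eq:ibp}
  \int\theta_V\,d\mu=0,\qquad
  \int\langle\cL_Vs,s\rangle_\mu\,d\mu=(k+1)\int\theta_V|s|_\mu^2\,d\mu .
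\end{equation}
The Hilbert space of holomorphic sections with $\int|s|_\mu^2\,d\mu<\infty$ is
a unitary representation of $T$, and it contains all weight vectors. So it has
an orthonormal basis $(s_j)$ of weight vectors. We write the weight of $s_j$
as $ka_j$.

\begin{defn}
The \textbf{character} $Z_k$ and the \textbf{weighted Bergman density}
$\rho_k$ are
\[
  Z_k=\sum_je^{-a_j},\qquad \rho_k=\sum_jp_j|s_j|_\mu^2,
  \qquad\text{where } p_j=e^{-a_j}/Z_k .
\]
\end{defn}

\begin{prop}\label{prop:Bergman}
As $k\to\infty$, $k^{-n}Z_k$ has a finite positive limit and $\rho_k\to1$
locally uniformly. For large $k$ we have $\int\rho_k\,d\mu=1$ and
$\rho_k\le e^{C\sqrt F}$, with $C$ independent of $k$.
\end{prop}

We deduce this from two standard results.

\begin{fact}[{mean value inequality, \cite[\S1]{LT}}]\label{f:MV}
On a complete Riemannian manifold with $\Ric\ge-\Lambda$, let $v\ge0$ be
smooth with $\Delta v\ge-\Lambda v$. Then
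$v(x)\le C\vol(B(x,1))^{-1}\int_{B(x,1)}v$, where $C$ depends only on
$\Lambda$ and the dimension.
\end{fact}

\begin{fact}[{\cite{Tian}, \cite[Thm.~6.1.1]{MM}}]\label{f:Tian}
Let $L,L'$ be hermitian holomorphic line bundles on a complete K\"ahler
manifold $(M,\omega)$. Suppose that $L$ has curvature $\omega$, and that the
curvature of $L'$ plus $\Ric(\omega)$ is at least $-C\omega$. Then the Bergman
density of $L^k\otimes L'$ with respect to $\omega^n$, divided by $k^n$,
converges locally uniformly to a positive constant.
\end{fact}

\begin{proof}[Proof of Proposition~\ref{prop:Bergman}]
Let $b_k=k^{-n}e^{-f}\sum_j|s_j|_\mu^2$. Fact~\ref{f:Tian}, with $L=K_M^{-1}$
and $L'$ the trivial bundle with metric $e^{-f}$, shows that $b_k$ converges
locally uniformly to a constant $b>0$.

For a holomorphic section $s$ of norm one, $v=e^{-f}|s|_\mu^2$ satisfies
$\Delta v\ge-(kn+\Delta f)v\ge-Ckv$. Apply Fact~\ref{f:MV} to the metric
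$k\omega$, and compare $B(x,k^{-1/2})$ with $B(x,d(x)+1)$ by Bishop--Gromov.
This gives
\[
  v(x)\le C\vol(B(x,k^{-1/2}))^{-1}\le Ck^ne^{Cd(x)} .
\]
Taking the supremum over $s$, we get $b_k\le e^{C\sqrt F}$.

By \eqref{eq:Leibniz}, $\frac12X|s_j|_\mu^2=k(a_j-f)|s_j|_\mu^2$. We integrate
this for time $-1/k$ and sum over $j$:
\[
  k^{-n}\sum_je^{-a_j}|s_j|_\mu^2
  =(b_k\circ\gamma_{-1/k})\,
   \exp\Big(f\circ\gamma_{-1/k}-k\int_0^{1/k}f\circ\gamma_{-t}\,dt\Big).
\]
The right side tends to $b$ locally uniformly. It is at most $e^{C\sqrt F}$,
because $f$ increases along $\gamma_t$. Integrating against $\mu$ gives
$k^{-n}Z_k\to b$ by dominated convergence, and the other claims follow.
\end{proof}

\section{Subgeodesics between two shrinkers}\label{sec:subgeo}

Let $(\omega_0,X)$ and $(\omega_1,X)$ be shrinkers with bounded Ricci
curvature and the same vector field. They have the same torus, the same weight
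spaces and the same numbers $p_j$. Other objects carry an index $0$ or $1$,
and $F=F_0$. By \eqref{eq:flow} and \eqref{eq:polar} for the two shrinkers,
$C^{-1}F\le F_1\le CF$. Put
\[
  w=\log(\mu_0/\mu_1),\qquad\text{so that}\qquad \tfrac12Xw=f_1-f_0 .
\]
Integration along the orbit in \eqref{eq:polar} gives $|w|\le CF$.

\begin{defn}
A \textbf{subgeodesic} is a smooth $T$-invariant function $\phi_t(x)$ on
$(0,1)\times M$ such that $\omega_0+\ddb\phi\ge0$ jointly in $(\tau,x)$, where
$\tau\in\mathbb C$ and $t=\tau+\bar\tau$.
\end{defn}

Evaluating on $\partial_\tau-V$, for a $(1,0)$-vector $V$, we get
\begin{equation}\label{eq:sub}
  \ddot\phi-2\Re(V\dot\phi)+|V|_{\omega_0}^2+\partial\db\phi(V,\bar V)\ge0 .
\end{equation}
In particular $\ddot\phi\ge0$, the form $\Theta_t=\omega_0+\ddb\phi_t$ on $M$
is semipositive, and $i\partial\dot\phi\wedge\db\dot\phi\le\ddot\phi\,\Theta_t$.

\subsection{A barrier function}

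\begin{lem}\label{lem:barrier}
There are $\eps>0$ and a subgeodesic $\chi$ with
\[
  -CtF\le\chi_t\le tw,\qquad \chi_t\ge-(1-\eps)F-C .
\]
\end{lem}
\begin{proof}
For $A>0$ let $h=w+\int_0^Af_0\circ\gamma_{-s}\,ds$. By \eqref{eq:flow},
\[
  \tfrac12Xh=f_1-f_0\circ\gamma_{-A}\ge(C^{-1}-e^{-A})F-C .
\]
Fix $A$ so large that this is positive outside a compact set containing $D$.
Every backward orbit reaches that set, so $h\ge-B$ for some $B>0$. Define
\[
  \chi_t=-\int_0^{At}f_0\circ\gamma_{-s}\,ds-Bt,
  \qquad\text{that is,}\qquad e^{-\chi_t}\mu_0=e^{Bt}\gamma_{-At}^*\mu_0 .
\]
Since $\mu_0$ is $T$-invariant, $\gamma_{-At}^*\mu_0$ is also the pullback of
$\mu_0$ by the holomorphic flow $\exp(-A\tau\xi)$. So $\omega_0+\ddb\chi$ is
the pullback of $\omega_0$ by $(\tau,x)\mapsto\exp(-A\tau\xi)(x)$, and $\chi$
is a subgeodesic. We have $\chi_0=0$ and $\chi_1=w-h-B\le w$, so
$\chi_t\le tw$ by convexity. Finally \eqref{eq:flow} gives
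$-\chi_t\le(1-e^{-At})F+Ct$, which implies both lower bounds.
\end{proof}

\subsection{Berndtsson's inequality}
We need only the smooth case of the convexity theorem of \cite{Ber}.

\begin{lem}\label{lem:Ber}
If $\phi$ is a subgeodesic with $-(1-\eps)F-C\le\phi\le CF$, then
$I(t)=\int e^{-\phi_t}d\mu_0$ is log-concave on $(0,1)$.
\end{lem}
\begin{proof}
Let $\nu_t=e^{-\phi_t}\mu_0$. Convexity in $t$ gives $|\dot\phi|\le CF$,
locally uniformly in $t$. Hence $I'=-\int\dot\phi\,d\nu_t$. Since
$\ddot\phi\ge0$, Tonelli's theorem shows that $I'$ is locally absolutely
continuous, with $I''=\int(\dot\phi^2-\ddot\phi)\,d\nu_t$ for almost every
$t$. Lemma~\ref{lem:var} with $v=\dot\phi_t$ and $Q=\ddot\phi_t$ gives
$\int\dot\phi^2d\nu_t-(I')^2/I\le\int\ddot\phi\,d\nu_t$. Thus
$I\,I''\le(I')^2$.
\end{proof}

\subsection{Bergman subgeodesics}
Let $k$ be large. The weight spaces of $K_M^{-k}$ are finite-dimensional, so
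we can choose the orthonormal basis $(s_j)$ for $\mu_0$ to be orthogonal for
$\mu_1$. Define $\lambda_j\in\mathbb R$ by requiring that
$(e^{k\lambda_j/2}s_j)$ be orthonormal for $\mu_1$. Set
\[
  m_k=\sum_jp_j\lambda_j,\qquad
  \phi^k_t=\frac1k\log\Big(e^{k\chi_t}
      +\sum_jp_je^{tk\lambda_j}|s_j|_{\mu_0}^2\Big).
\]
Exchanging the two shrinkers replaces $\lambda_j$ by $-\lambda_j$, and hence
$m_k$ by $-m_k$.

\begin{prop}\label{prop:subgeo}
The series $m_k$ converge absolutely and are bounded in $k$. Each $\phi^k$ is
a subgeodesic, and for $0<t<1$:
\begin{enumerate}[(i)]
\item $\chi_t\le\phi_t^k\le tw+C\sqrt F/k$, with $C$ independent of $k$ and $t$;
\item $\liminf_{k\to\infty}\int e^{-\phi_t^k}d\mu_0\ge1$;
\item $\int\phi_t^k\,\rho_{k,0}\,d\mu_0\ge tm_k$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $|s|_{\mu_1}^2=e^{-kw}|s|_{\mu_0}^2$, so
$e^{-k\lambda_j}=\int e^{-(k+1)w}|s_j|_{\mu_0}^2d\mu_0$. Jensen's inequality
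gives $\lambda_j\le2\int|w|\,|s_j|_{\mu_0}^2d\mu_0$. Hence
$\sum p_j\max(\lambda_j,0)\le2\int|w|\rho_{k,0}\,d\mu_0\le C$ by
Proposition~\ref{prop:Bergman}. By symmetry $\sum p_j|\lambda_j|\le C$.

(i) By H\"older's inequality and Proposition~\ref{prop:Bergman},
\[
  \sum_jp_je^{tk\lambda_j}|s_j|_{\mu_0}^2
  \le\rho_{k,0}^{1-t}\,(e^{kw}\rho_{k,1})^t\le e^{ktw+C\sqrt F}.
\]
Together with $\chi_t\le tw$ this gives (i). The left side is a locally
bounded sum of squared norms of the holomorphic sections
$\sqrt{p_j}\,e^{\tau k\lambda_j}s_j$, so it is smooth by Cauchy's estimates.
Sums of log-plurisubharmonic functions are log-plurisubharmonic, so $\phi^k$
is a subgeodesic.

(ii) By (i) and Lemmas~\ref{lem:barrier} and~\ref{lem:Ber}, the integral is
log-concave in $t$. By (i) and Fatou's lemma, its lower limit as
$t\to i\in\{0,1\}$ is at least $\int e^{-C\sqrt F/k}d\mu_i$. It is therefore
bounded below on $(0,1)$ by the smaller of these two numbers. Both tend to $1$
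as $k\to\infty$.

(iii) Drop the term $e^{k\chi_t}$ and apply Jensen's inequality with the
weights $p_j|s_j|_{\mu_0}^2/\rho_{k,0}$. Almost everywhere we obtain
\[
  \phi_t^k\,\rho_{k,0}\ge\frac1k\rho_{k,0}\log\rho_{k,0}
     +t\sum_jp_j\lambda_j|s_j|_{\mu_0}^2 .
\]
Now integrate, using $\rho\log\rho\ge\rho-1$ and $\int\rho_{k,0}\,d\mu_0=1$.
\end{proof}

\section{Uniqueness for a fixed vector field}\label{sec:fixed}

We keep the setting of Section~\ref{sec:subgeo}. Norms, $\Box$ and $\theta_V$
refer to $\omega_0$ and $\mu_0$. Let
\[
  P=\{\theta_V \mid V\text{ is holomorphic of weight }0
       \text{ and }\theta_V\text{ is real}\}.
\]
By Lemma~\ref{lem:weights}, this is a finite-dimensional real vector space of
functions of polynomial growth. It does not depend on $\omega_1$.

\subsection{Producing a holomorphy potential}

\begin{prop}\label{prop:key}
There is $u\in P$ with $u\le w$.
\end{prop}
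\begin{proof}
\textit{Step 1: The limit and its initial velocity.}
Pass to a subsequence with $m_k\to m$. Locally bounded families of
plurisubharmonic functions are precompact in $L^1_{\mathrm{loc}}$, so a
further subsequence of $\phi^k$ converges almost everywhere on
$(0,1)\times M$. By convexity in $t$, for almost every $x$ the limit
$\phi_t(x)$ exists for all $t\in(0,1)$. It is $T$-invariant and convex in $t$,
and $\chi_t\le\phi_t\le tw$. In particular $|\phi_t|\le CtF$. So as
$t\searrow0$, the quotient $\phi_t/t$ decreases to a $T$-invariant function
$u$ with $|u|\le CF$ and $u\le w$.

Put $\mathcal E(t)=\int\phi_t\,d\mu_0$. Proposition~\ref{prop:subgeo} and
dominated convergence give $\mathcal E(t)\ge tm$ and
$\int e^{-\phi_t}d\mu_0\ge1$. Therefore, as $t\to0$,
\begin{equation}\label{eq:upper}
  tm\le\mathcal E(t)\le\int(e^{-\phi_t}-1+\phi_t)\,d\mu_0
     =\frac{t^2}2\|u\|^2+o(t^2).
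\end{equation}
The last step is again dominated convergence, since the integrand is at most
$Ct^2F^2e^{CtF}$. It follows that $m\le0$. The same argument with the
shrinkers exchanged gives $-m\le0$. Thus $m=0$, and the convex function
$\mathcal E$ satisfies
\[
  \mathcal E(0^+)=0,\qquad \mathcal E'(0^+)=\int u\,d\mu_0=0 .
\]

\step{Step 2: $\|\db u\|\le\|u\|$.}
Let $V$ be a smooth compactly supported $(1,0)$-field. Integration by parts
gives $\kappa\in C_c^\infty(M)$ such that, for all smooth $v$,
\[
  \int Vv\,d\mu_0=\int v\,\theta_V\,d\mu_0,\qquad
  \int\partial\db v(V,\bar V)\,d\mu_0=\int v\kappa\,d\mu_0 .
\]
Integrate \eqref{eq:sub} for $\phi^k$ against $\mu_0$ and a nonnegative test
function of $t$. Move all derivatives off $\phi^k$ and let $k\to\infty$. We
obtain, as distributions on $(0,1)$,
\[
  \frac{d}{dt}\Big(\mathcal E'(t)-2\Re\int\phi_t\theta_V\,d\mu_0\Big)
  \ge-\|V\|^2-\int\phi_t\kappa\,d\mu_0\ge-\|V\|^2-Ct .
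\]
The expression in parentheses tends to $0$ as $t\to0$. Integrating twice and
using $\phi_t/t\to u$, we find
\[
  \mathcal E(t)\ge\frac{t^2}2\Big(2\Re\int u\,\theta_V\,d\mu_0-\|V\|^2\Big)
   +o(t^2).
\]
Comparison with \eqref{eq:upper} gives
$2\Re\int u\,\theta_V\,d\mu_0\le\|V\|^2+\|u\|^2$. Multiplying $V$ by complex
constants, we get $|\int u\,\theta_V\,d\mu_0|\le\|u\|\,\|V\|$. So the
distribution $\partial u$ lies in $L^2(\mu_0)$ and has norm at most $\|u\|$.
As $u$ is real, the same holds for $\db u$.

\step{Step 3: $u\in P$.}
By Lemma~\ref{lem:var} with $\nu=\mu_0$ and $Q=|\db v|^2$, the quadratic form
\[
  \|\db v\|^2-\|v\|^2+\Big(\int v\,d\mu_0\Big)^2
\]
is nonnegative on real $T$-invariant $v\in W^{1,2}(\mu_0)$. By Steps~1 and~2
it vanishes at $u$. Hence
$\Re\int\langle\db u,\db v\rangle\,d\mu_0=\int uv\,d\mu_0$ for all invariant
real test functions $v$, and by averaging for all real test functions. This
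says that $-\Delta u+\frac12Xu=u$ weakly. So $u$ is smooth, and $\Box u=u$
because $JXu=0$. By Lemma~\ref{lem:Bochner}, the $T$-invariant field
$V=\nabla^{1,0}u$ is holomorphic. Finally $\theta_V=\Box u=u$.
\end{proof}

\subsection{Choosing the automorphism}

\begin{lem}\label{lem:center}
There is a biholomorphism $G$ preserving $X$ such that
$\int v\circ G\,d\mu_1=0$ for all $v\in P$.
\end{lem}
\begin{proof}
We may assume $P\ne0$. For $\theta=\theta_V\in P$, let $G_\theta$ be the time
one flow of $\Re V=\frac12\operatorname{grad}\theta$. It exists by
Lemma~\ref{lem:basic}(ii), and it is a biholomorphism preserving $X$. Fix an
inner product on $P$ and define $\Xi\colon P\to P$ by
\[
  \langle\Xi(\theta),v\rangle=\int v\circ G_\theta\,d\mu_1 .
\]
By Lemma~\ref{lem:basic}(iii), the integrand has polynomial growth, locally
uniformly in $\theta$. So $\Xi$ is continuous. We must find a zero of $\Xi$.

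Let $\theta=\theta_V\neq0$. As $t\to\infty$, $\theta\circ G_{t\theta}$
increases to a function $\theta_\infty$ with values in $(-\infty,\infty]$. The
set $N=\{\theta_\infty\le0\}$ is invariant under the flow, and $\theta\le0$ on
$N$. Since $\cL_{\Re V}\mu_0=-\theta\mu_0$, we have
\[
  \mu_0(N)=\mu_0(G_\theta N)
   =\int_N\exp\Big(-\int_0^1\theta\circ G_{t\theta}\,dt\Big)d\mu_0 .
\]
So for almost every $x\in N$, $\theta(G_{t\theta}x)=0$ for all $t\in[0,1]$.
Differentiating at $t=0$ gives $V(x)=0$. As $V$ is holomorphic and not
identically zero, $N$ is a null set. By monotone convergence,
\[
  \langle\Xi(t\theta),\theta\rangle\nearrow\int\theta_\infty\,d\mu_1>0 .
\]
By monotonicity and compactness, there is one $t>0$ such that
$\langle\Xi(t\theta),\theta\rangle>0$ for all unit vectors $\theta$. Thus
$\Xi$ points outward on a sphere, and it has a zero by Brouwer's theorem.
\end{proof}

\begin{thm}\label{thm:fixed}
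If $(\omega_0,X)$ and $(\omega_1,X)$ are shrinkers with bounded Ricci
curvature, then $G_*\omega_1=\omega_0$ for a biholomorphism $G$ preserving $X$.
\end{thm}
\begin{proof}
Replace $\omega_1$ by $G_*\omega_1$, with $G$ from Lemma~\ref{lem:center}.
Then every element of $P$ has $\mu_1$-mean zero. Apply
Proposition~\ref{prop:key} to the new pair. By Jensen's inequality,
\[
  0=\int u\,d\mu_1\le\int w\,d\mu_1\le\log\int e^w\,d\mu_1=0 .
\]
Equality forces $w$ to be constant. Hence $\mu_0=\mu_1$, and the forms
$\omega_i=-\ddb\log\mu_i$ agree.
\end{proof}

\section{Different vector fields}\label{sec:vf}

Now let $(\omega_i,X_i)$ be as in Theorem~\ref{thm:main}. We write
$\xi_i=X_i^{1,0}$, and $\gamma^i_t$ for the flow of $\frac12X_i$. Unless
stated otherwise, weights, $\pi_\alpha$ and $\theta_V$ refer to
$(\omega_0,X_0)$.

\subsection{Negative weights}

\begin{lem}\label{lem:negative}
Let $(\omega,X)$ be a shrinker with $|\Ric|\to0$ at infinity, and let $V\ne0$
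be a holomorphic vector field of weight $\alpha<0$. Then $V$ is parallel and
$(M,\omega)$ is flat $\mathbb C^n$.
\end{lem}
\begin{proof}
Let $\theta=\theta_V$. By \eqref{eq:theta} and Lemma~\ref{lem:weights}(iii),
$\theta\in L^2(\mu)$ and
\[
  \Box\bar\theta=\overline{\Box\theta+(\xi-\bar\xi)\theta}=(1+\alpha)\bar\theta .
\]
Since $1+\alpha<1$, Lemma~\ref{lem:Bochner} shows that $\bar\theta$ is
holomorphic. Thus $\partial\db\theta=0$, so the holomorphic field
$V=\nabla^{1,0}\theta$ is parallel.

The function $(\Re V)\theta=\frac12|V|^2$ is a nonzero constant. So every
orbit of the Killing field $\Re V$ goes to infinity, and therefore
$\Ric\equiv0$. Now \eqref{eq:KRS} says that the Hessian of $f$ is the metric.
Hence the maps $\gamma_{-t}$ are homotheties contracting $M$ to the minimum
point of $f$. It follows that $M$ is simply connected, and that
$|\mathrm{Rm}|(x)=e^{-t}|\mathrm{Rm}|(\gamma_{-t}x)\to0$.
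\end{proof}

\begin{cor}\label{cor:nonneg}
After moving one of the shrinkers by a biholomorphism, $\xi_1$ has no
component of negative $\xi_0$-weight, and $\xi_0$ has no component of negative
$\xi_1$-weight.
\end{cor}
\begin{proof}
If neither metric is flat $\mathbb C^n$, this is Lemma~\ref{lem:negative}.
Otherwise, note that each $X_i$ vanishes at a minimum of $f_i$. Translate a
flat one of the two shrinkers so that $X_0$ and $X_1$ have a common zero. This
point is fixed by both tori, so all the components in question vanish there.
They are parallel by Lemma~\ref{lem:negative}, hence zero.
\end{proof}

We assume this normalization from now on. It is symmetric in the two
shrinkers.

\subsection{The component of weight zero}

\begin{prop}\label{prop:zero}
We have $\pi_0\xi_1=\xi_0$.
\end{prop}
\begin{proof}
Let $W=\pi_0\xi_1-\xi_0$. This is a holomorphic field of weight zero.

\step{Step 1: Comparing spectra.}
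If $s\in H^0(M,K_M^{-k})$ has weight $\beta$, then
$\pi_\alpha\cL_{\xi_1}s=\cL_{\pi_{\alpha-\beta}\xi_1}s$, which vanishes for
$\alpha<\beta$. So $\cL_{\xi_1}$ preserves $\bigcap_{\alpha\le c}\ker\pi_\alpha$,
the closed span of the weight vectors of weight greater than $c$. The quotient
by this subspace is the finite-dimensional sum of the weight spaces with
$\alpha\le c$. On the quotient $\cL_{\xi_1}$ is block triangular, with diagonal
blocks $\alpha+\cL_W$.

The quotient is spanned by images of $\xi_1$-weight vectors, because these
span a dense subspace of $H^0(M,K_M^{-k})$. So $\cL_{\xi_1}$ is diagonalizable
on the quotient. Its eigenvalues there are $\xi_1$-weights, with at most their
multiplicities in $H^0(M,K_M^{-k})$. The diagonal blocks are subquotients, so
they are diagonalizable too.

As $c$ is arbitrary, the span of all $\xi_0$-weight vectors has a basis
$(\sigma_j)$ with
\[
  \cL_{\xi_0}\sigma_j=ka_j\sigma_j,\qquad
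  \cL_W\sigma_j=k\delta_j\sigma_j,\qquad \delta_j\in\mathbb R,\qquad
  \sum_je^{-a_j-\delta_j}\le Z_{k,1} .
\]

\step{Step 2: Most $\delta_j$ are small.}
We compute the trace of $\cL_W$ on each weight space by \eqref{eq:ibp}, and
then sum over the weight spaces. With Proposition~\ref{prop:Bergman} and
$\int\theta_W\,d\mu_0=0$, this gives
\[
  \sum_je^{-a_j}\delta_j
   =\frac{k+1}k\,Z_{k,0}\int\theta_W\,\rho_{k,0}\,d\mu_0=o(k^n).
\]
Let $q(x)=e^{-x}-1+x\ge0$ and $S_k=\sum_je^{-a_j}q(\delta_j)$. Then
\[
  0\le S_k\le Z_{k,1}-Z_{k,0}+o(k^n).
\]
Exchanging the shrinkers gives $0\le Z_{k,0}-Z_{k,1}+o(k^n)$. Hence
$S_k=o(k^n)$.

\step{Step 3: All $\delta_j$ vanish.}
Suppose that for some $k_0$ a basis vector $\sigma$ has parameters
$(a,\delta)$ with $\delta\ne0$. Let $k=lk_0$, and let $(\sigma_j)$ be the
basis for $K_M^{-k}$. The sections $\sigma^l\sigma_j$ of $K_M^{-2k}$ are
linearly independent joint eigenvectors, with parameters
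$\big(\frac{a+a_j}2,\frac{\delta+\delta_j}2\big)$. By \eqref{eq:ibp} with
$V=\xi_0$, we have $a_j\ge-2|\min f_0|$. So
$e^{-(a+a_j)/2}\ge C^{-1}e^{-a_j}$, with $C$ independent of $j$ and $k$. The
function $q(x)+q(\frac{\delta+x}2)$ is proper and has no zero, so it has a
positive lower bound. Therefore $S_k+S_{2k}\ge C^{-1}Z_{k,0}$. As
$l\to\infty$, this contradicts Step~2 and Proposition~\ref{prop:Bergman}.

Thus $\cL_W$ annihilates all weight vectors of $K_M^{-k}$, for every $k$. By
\eqref{eq:Leibniz}, $\theta_W\rho_{k,0}=-k^{-1}W\rho_{k,0}$. Letting
$k\to\infty$ in the sense of distributions gives $\theta_W=0$. So $W=0$ by
\eqref{eq:theta}.
\end{proof}

\subsection{Conjugating the flows}\label{sub:conj}

\begin{prop}\label{prop:conj}
As $t\to\infty$, the maps $\psi_t=\gamma^1_t\circ\gamma^0_{-t}$ converge
locally uniformly to a biholomorphism $\psi_\infty$ with
$(\psi_\infty)_*X_0=X_1$.
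\end{prop}
\begin{proof}
The inverses $\psi_t^{-1}=\gamma^0_t\circ\gamma^1_{-t}$ form the flow of the
time-dependent field
\[
  H_t=\Re\,(\gamma^0_t)_*(\xi_0-\xi_1).
\]
By Corollary~\ref{cor:nonneg} and Proposition~\ref{prop:zero}, only positive
weights occur in $\xi_0-\xi_1$. By Lemma~\ref{lem:weights}(i), they are all at
least $2\eps$ for some $\eps>0$. The map $(\gamma_t^0)_*$ multiplies the
component of weight $\alpha$ by $e^{-\alpha t/2}$. So Parseval's identity
gives $H_t=O(e^{-\eps t})$ in $L^2$ on each sublevel set of $f_0$. By Cauchy's
estimates the same holds in $C^1$ on compact sets.

Let $K$ be compact, and let $K'$ be its closed unit neighborhood for
$\omega_0$. Choose $s$ with $\int_s^\infty\|H_t\|_{C^1(K')}\,dt<1$. For
$t\ge s$, the map $\eta_t=\psi_s^{-1}\circ\psi_t$ is the flow of $H$ backward
from time $t$ to time $s$. Its trajectories starting in $K$ stay in $K'$, and
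Gronwall's inequality gives $|d\eta_t|\le e$ on $K$. Differentiating
$\eta_t\circ\psi_t^{-1}=\psi_s^{-1}$ gives $\partial_t\eta_t=-d\eta_t(H_t)$,
which is $O(e^{-\eps t})$ on $K$. Hence $\eta_t$ converges uniformly on $K$,
and so does $\psi_t$.

Exchanging the shrinkers shows that $\psi_t^{-1}$ also converges locally
uniformly. The two limits are holomorphic and inverse to each other. Finally,
$\psi_{t+r}\circ\gamma^0_r=\gamma^1_r\circ\psi_t$ gives
$\psi_\infty\circ\gamma^0_r=\gamma^1_r\circ\psi_\infty$ for all $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize as in Corollary~\ref{cor:nonneg}. By Proposition~\ref{prop:conj},
$(\psi_\infty^*\omega_1,X_0)$ is a shrinker, and its Ricci curvature is
bounded. Theorem~\ref{thm:fixed} gives a biholomorphism $G$ preserving $X_0$
with $G_*\psi_\infty^*\omega_1=\omega_0$. Take $\psi=\psi_\infty\circ G^{-1}$.
\end{proof}

\end{document}
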